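\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,paralist,tikz}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\tw}{tw}

\title{\MakeUppercase{A Simpler Linear-Time Algorithm for Planar Product Structure}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bose, Gouin, Morin, and Odak showed that the partitions behind the three versions of the planar product structure theorem can be computed in linear time. We give a simpler, self-contained proof. It needs no lowest common ancestor data structure, no form of Sperner's Lemma, and no classification of subproblems. Each triangle is found by walking through the cotree one step at a time, and a one-line identity for the heights in a binary tree shows that these walks have linear total length.
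\end{abstract}

\section{Introduction}

Write $G\subseteq X$ when $X$ has a subgraph isomorphic to $G$. The \emph{product structure theorem} describes planar graphs in terms of paths and graphs of small treewidth.\footnote{A \emph{tree decomposition} of $H$ assigns a \emph{bag} of vertices of $H$ to each node of a tree, so that every edge has both ends in some bag and the bags containing any one vertex form a non-empty subtree. The \emph{treewidth} $\tw(H)$ is the least $t$ such that some tree decomposition has no bag larger than $t+1$. In a \emph{strong product} $\boxtimes$, two distinct tuples of vertices are adjacent when they are equal or adjacent in every coordinate.} Its applications include queue layouts \cite{djmmuw}, nonrepetitive colourings \cite{nonrep}, and adjacency labellings \cite{labelling}. It has three versions. The second is due to Dujmovi\'c and first appeared in \cite{bmo}.

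\begin{thm}\label{product}
Every planar graph $G$ satisfies each of the following, for some path $P$ and some planar graph $H$:
\begin{compactenum}[(a)]
  \item $G\subseteq H\boxtimes P\boxtimes K_3$ with $\tw(H)\le 3$ \cite{djmmuw};
  \item $G\subseteq H\boxtimes P\boxtimes K_2$ with $\tw(H)\le 4$ \cite{bmo};
  \item $G\subseteq H\boxtimes P$ with $\tw(H)\le 6$ \cite{uwy}.
\end{compactenum}
\end{thm}

The proof of (a) by Dujmovi\'c, Joret, Micek, Morin, Ueckerdt, and Wood \cite{djmmuw} repeatedly uses Sperner's Lemma to find a suitable triangle, and it yields a quadratic-time algorithm. Morin \cite{morin} reduced the time to $O(n\log n)$. Bose, Morin, and Odak \cite{bmo} obtained the optimal bound, which is the main result of the expanded version of their paper, written with Gouin \cite{bgmo}.

\begin{thm}[\cite{bmo,bgmo}]\label{main}
For each part of Theorem~\ref{product}, the graphs $H$ and $P$ and the embedding of $G$ in the product can be computed in $O(n)$ time, where $n:=|V(G)|$.
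\end{thm}

Their algorithm finds each triangle by reconstructing a small model of the cotree from constant-time lowest common ancestor queries. A Sperner-type argument shows that this is the right triangle, and a case analysis of monochromatic, bichromatic, and trichromatic instances produces the subproblems. This note proves Theorem~\ref{main} without these ingredients. As in \cite{bgmo}, the partitions are computed for an arbitrary rooted spanning tree. There are two new points.
\begin{compactitem}
  \item \emph{Naive search is fast enough.} If we walk towards the next triangle from several places at once, then the time needed is bounded by the height of the shorter of that triangle's two subtrees in the cotree. These heights sum to less than $2n$.
  \item \emph{One rule produces all subproblems.} After cutting the graph open along the spanning tree, every subproblem is a convex polygon. The same rule splits it for all three partitions, however many parts appear on its boundary.
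\end{compactitem}

Several ideas come from earlier work. The recursive construction and the colouring by nearest marked ancestors are from \cite{djmmuw}, which builds on work of Pilipczuk and Siebertz \cite{ps}. Portals, and searching from all of them at once, are due to Morin \cite{morin}, who charges each search to the size of the smallest subproblem and steers it with a nearest marked ancestor data structure. The observation that the triangle is a centroid of the portals in the cotree is from \cite{bmo,bgmo}. The use of two bags per triangle in Section~\ref{variations} is from Ueckerdt, Wood, and Yi \cite{uwy}. Lemma~\ref{heights} is the folklore fact behind the long-path decomposition of a tree (see, for example, \cite{bfc}).

Section~\ref{prelims} sets up the polygon. Section~\ref{tripods} builds a tripod partition from suitable triangles, and Section~\ref{algorithm} finds these triangles in linear time, which proves the first part of Theorem~\ref{main}. Section~\ref{variations} proves the other two parts.

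\section{Preliminaries}\label{prelims}

Graphs are finite and simple. From now on, $G$ is a plane triangulation with $n\ge3$ vertices, given with the cyclic order of the edges at each vertex, and $T$ is a rooted spanning tree of $G$. Ancestors and descendants of vertices are taken in $T$, and every vertex is its own ancestor and descendant.

\paragraph*{Tripods, Bipods, and Monopods.}
An \emph{upward path} starts at a vertex and repeatedly moves to the parent. A \emph{tripod} is the vertex set of at most three disjoint upward paths, its \emph{legs}, that start on a common face. A \emph{bipod} is a tripod with at most two legs, and a \emph{monopod} is a tripod with one leg. For a partition $\mathcal P$ of $V(G)$, the \emph{quotient} $G/\mathcal P$ has the parts as its vertices, two being adjacent if an edge of $G$ joins them. Tripods induce connected subgraphs, so a partition into tripods has a planar quotient.

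\paragraph*{From Partitions to Products.}
Any planar graph on $n\ge 3$ vertices can be embedded and extended to a triangulation $G$ in $O(n)$ time \cite{cnao,kant}. Let $T$ be a breadth-first search tree of $G$, and let $\mathcal P$ be a partition into tripods with at most $c$ legs each. Map each vertex to the triple consisting of its part, its depth, and the index of its leg. This map is injective, and the depths of adjacent vertices differ by at most one. It therefore embeds $G$ in $(G/\mathcal P)\boxtimes P\boxtimes K_c$, as observed in \cite{djmmuw}. Thus Theorem~\ref{main} follows from Theorems~\ref{tripod-thm}, \ref{bipod-thm}, and~\ref{monopod-thm} below.

\paragraph*{The Polygon and the Cotree.}
Cutting the sphere along $T$ leaves a disc whose boundary is the walk around $T$. We draw this disc as a convex polygon $\Pi$ with $2n-2$ \emph{corners}, numbered in cyclic order. Each corner is a copy of a vertex of $G$, and each edge of $T$ has two copies among the \emph{sides} of $\Pi$. The other edges of $G$ are diagonals that divide $\Pi$ into $2n-4$ \emph{triangles}, the faces of $G$. Joining triangles that share a diagonal gives a tree of maximum degree at most $3$, the \emph{cotree}, which we root at a leaf. One walk around $T$ computes all of this in $O(n)$ time.

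The walk around $T$ enters and leaves each subtree once. Hence, for a non-root vertex $x$, the copies of the descendants of $x$ form a cyclic interval $I(x)$ of corners. The two sides of $\Pi$ that leave $I(x)$ are the copies of the edge from $x$ to its parent.

\paragraph*{Subpolygons.}
The \emph{arc} of a side $ab$ of a triangle $\tau=abc$ is the interval of corners from $a$ to $b$, inclusive, that avoids $c$. A segment or triangle is \emph{behind} $ab$ if all its corners lie in this arc. This can be tested in $O(1)$ time by comparing corner numbers.

The triangles in a connected subgraph of the cotree form a convex polygon $R$. If $\tau$ is one of them, then each side of $R$ is behind exactly one side of $\tau$. If $ab$ is a side of $R$, then no other side of $R$ is behind it. If it is not, then the triangles of $R$ behind $ab$ form a polygon $R_{ab}$, whose sides are $ab$ and the sides of $R$ behind $ab$.

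\paragraph*{Heights.}
The \emph{height} $\eta(\tau)$ of a triangle $\tau$ is the number of nodes on a longest downward path from $\tau$ in the cotree. If $\tau$ has two children, let $w(\tau)$ be the smaller of their heights. Otherwise, let $w(\tau):=0$. These numbers are used only in the analysis.

\begin{lem}\label{heights}
$\sum_\tau w(\tau)<2n-4$.
\end{lem}

\begin{proof}
We have $w(\tau)=1-\eta(\tau)+\sum_{\sigma\text{ child of }\tau}\eta(\sigma)$ for each of the $2n-4$ triangles $\tau$. In the sum over all $\tau$, every height cancels except that of the root.
\end{proof}

\section{Tripod Partitions}\label{tripods}

We \emph{process} the triangles one at a time, creating parts as we go. A vertex is \emph{marked} once it belongs to a part. The root of $T$ is always marked, and so are all ancestors of marked vertices and all vertices of processed triangles. The \emph{colour} of a vertex is the part that contains its nearest marked ancestor. Corners inherit marks, colours, and ancestors from their vertices. The algorithm stores marks and parts, but never computes colours.

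A \emph{region} is the polygon formed by a component of the cotree after the processed triangles are deleted. For each region $R$ we store a non-empty set of its sides, called \emph{portals}, each with the triangle of $R$ incident to it. We maintain the following invariant.
\begin{equation}\tag{$\star$}\label{inv}
\parbox{0.85\linewidth}{Both ends of every portal of $R$ are marked. Every other side of $R$ has two ends of the same colour.}
\end{equation}
Deleting $k\ge1$ sides from a cycle leaves $k$ paths, so \emph{a region with $k$ portals has at most $k$ colours on its corners}.

Initially, the root of $T$ and one of its children form the only part, which is a monopod. The only region is $\Pi$, and its only portal is one copy of the edge joining these two vertices. All corners have the same colour, so \eqref{inv} holds.

\subsection{Processing a Triangle}

Let $\tau=abc$ be a triangle in a region $R$. The \emph{load} $\ell(ab)$ of a side $ab$ of $\tau$ is the number of portals of $R$ behind it. Call $\tau$ \emph{proper} if one of its sides is a portal or all three of its loads are positive.

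Refer to Figure~\ref{fig}. The unmarked ancestors of $a$ form a possibly empty upward path $L_a$, the \emph{leg} at $a$. If $L_a$ is non-empty, with top vertex $x$, then let $I_a:=I(x)$ and call the two sides of $\Pi$ that leave $I_a$ the \emph{feet} of $L_a$. The corners in $I_a$ are exactly those whose highest unmarked ancestor is $x$. An empty leg has no feet and has $I_a:=\emptyset$. The same definitions apply to $b$ and $c$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
  \fill[gray!15] (90:2)--(210:2)--(330:2)--cycle;
  \draw (0,0) circle (2);
  \draw (90:2)--(210:2)--(330:2)--cycle;
  \foreach \x/\y in {68/112,190/230}
    \draw[line width=4pt,gray] (\x:2) arc (\x:\y:2);
  \foreach \x/\y in {58/68,112/122,180/190,230/240}
    \draw[line width=2.5pt,blue] (\x:2) arc (\x:\y:2);
  \foreach \x/\y in {146/156,280/290,10/20}
    \draw[line width=2.5pt,red] (\x:2) arc (\x:\y:2);
  \foreach \x/\y in {90/a,210/b,330/c}
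    {\fill (\x:2) circle (2pt); \node at (\x:2.3) {$\y$};}
  \node at (0,0) {$\tau$};
  \node at (105:2.35) {$I_a$};
  \node at (225:2.35) {$I_b$};
  \node at (150:1.5) {$R_{ab}$};
  \node at (270:1.5) {$R_{bc}$};
  \node at (30:1.5) {$R_{ca}$};
\end{tikzpicture}
\caption{A region, drawn as a disc, with three portals (red) and a proper triangle whose leg $L_c$ is empty. The feet of $L_a$ and $L_b$ are blue.}
\label{fig}
\end{figure}

\begin{lem}\label{legs}
Let $\tau=abc$ be a proper triangle of $R$ with $L_a\neq\emptyset$. Then $I_a$ contains neither $b$ nor $c$, and it contains no corner of a region other than $R$. The sides of $R$ with exactly one end in $I_a$ are the two feet of $L_a$, one behind $ab$ and one behind $ca$.
\end{lem}

\begin{proof}
No corner in $I_a$ is marked, so the triangles that meet $I_a$ are unprocessed. They are connected in the cotree, because the triangles at one corner form a path and consecutive corners share a triangle. Since $\tau$ is among them, they all lie in $R$. Thus no other region meets $I_a$, and $R$ has the same sides as $\Pi$ at each corner of $I_a$.

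Since $\tau$ is proper, each of its three arcs contains an end of a portal, which is marked. So the interval $I_a$ contains $a$ but contains none of the three arcs entirely. It therefore stops before $b$ in one direction and before $c$ in the other.
\end{proof}

In particular, $I_a$, $I_b$, and $I_c$ are pairwise disjoint, and so are the three legs. To \emph{process} a proper triangle $\tau$, we do the following.
\begin{compactenum}
  \item Group the non-empty legs into new parts, and mark their vertices.
  \item For each side $ab$ of $\tau$ that is not a side of $R$, give the new region $R_{ab}$ these portals:
  \begin{compactitem}
    \item the portals of $R$ and the feet that lie behind $ab$; and
    \item $ab$ itself, unless $L_a$ and $L_b$ are non-empty and belong to the same part.
  \end{compactitem}
\end{compactenum}
A side of $\tau$ is a side of $R$ exactly when it has no unprocessed triangle on its other side. So, if $R$ has $O(1)$ portals, then processing $\tau$ takes $O(1+|L_a|+|L_b|+|L_c|)$ time. The next lemma holds for any grouping of the legs.

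\begin{lem}\label{split}
Processing $\tau$ preserves \eqref{inv} and changes no colour in a region other than $R$. The region $R_{ab}$ gets at least one and at most $\ell(ab)+3$ portals. It gets at most $\ell(ab)+2$ unless $L_a$ and $L_b$ are non-empty and belong to different parts.
\end{lem}

\begin{proof}
Marking the legs gives each of $I_a$, $I_b$, and $I_c$ a single colour and changes no other colour. By Lemma~\ref{legs}, the other regions are unaffected, and a side of $R$ whose ends had the same colour keeps this property unless it is a foot. Every foot behind $ab$ becomes a portal of $R_{ab}$. The one remaining side of $R_{ab}$ is $ab$, which is a portal unless its ends are in the same part. The ends of the feet and of $ab$ are now marked, so \eqref{inv} holds.

By Lemma~\ref{legs}, there is one foot behind $ab$ for each of $L_a$ and $L_b$ that is non-empty, and no other. So the portals of $R_{ab}$ include $ab$ or two feet, and they include all three only if these two legs are non-empty and belong to different parts.
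\end{proof}

\subsection{The Treewidth of the Quotient}

\begin{lem}\label{width}
Suppose that each step processes a proper triangle with all loads at most $1$ and puts its non-empty legs into a single part. Then no region ever has more than three portals. When no region remains, the parts form a partition $\mathcal P$ of $V(G)$ into tripods with $\tw(G/\mathcal P)\le3$.
\end{lem}

\begin{proof}
By Lemma~\ref{split}, each new region has at most $1+2$ portals. Every part is a tripod, and every vertex is eventually marked because it lies on a triangle.

We build a tree decomposition with one node for each triangle. If $\tau$ is chosen in the region $R$, then its parent is the triangle whose processing created $R$. Its bag consists of the colours on $R$ just before $\tau$ is processed, together with the new part, if any. Each bag has size at most $3+1$. Say that a part is \emph{introduced} at the node where it is created, and that the initial part is introduced at the root. Then:
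\begin{compactenum}[(i)]
  \item \emph{The parts containing the three vertices of a triangle $\tau$ lie in one bag.} Indeed, they are colours on $R$ just after $\tau$ is processed, and each such colour is an old colour on $R$ or the new part.
  \item \emph{Each part in a bag is introduced there or lies in the parent's bag.} Indeed, for the same reason the parent's bag contains all colours on $R$ when $R$ is created, and by Lemma~\ref{split} these colours do not change until $\tau$ is processed.
\end{compactenum}
Every edge of $G$ lies on a triangle, so by (i) every edge of $G/\mathcal P$ lies in a bag. Each part is introduced only once, so by (ii) the bags that contain it form a subtree.
\end{proof}

\section{\boldmath An $O(n)$-Time Algorithm}\label{algorithm}

It remains to find the triangles. Fix $h\in\{1,2\}$. (Tripods need only $h=1$.) Call a side of a triangle \emph{heavy} if its load exceeds $h$, and call a triangle \emph{balanced} if it has no heavy side. We search a region $R$ as follows.
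\begin{quote}
For each portal, put a token on the triangle of $R$ incident to it. While no token is on a balanced triangle, play a \emph{round}: move every token across a heavy side of its triangle. Return a balanced triangle that holds a token.
\end{quote}

\begin{lem}\label{search}
If $R$ has at most $2h+1$ portals, then the search returns a proper balanced triangle $\tau$ of $R$ in $O(1+w(\tau))$ time.
\end{lem}

\begin{proof}
A side of $R$ has load at most $1$, so tokens never leave $R$. A side that a token has just crossed has load at most $(2h+1)-(h+1)=h$ in the triangle that the token enters. So tokens never turn back, and since the cotree is a tree, the search ends. Suppose it returns $\tau$ after $t$ rounds. Each round takes $O(1)$ time, so it suffices to show that $\tau$ is proper and $t\le w(\tau)$. If $t=0$, then $\tau$ has a portal as a side and we are done. Assume that $t\ge1$.

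Consider a token that has reached $\tau$. Its own portal is behind the side through which it entered. That side was heavy in the previous triangle, so the other two sides of $\tau$ have total load more than $h$. Each of them has load at most $h$. Hence all three loads are positive, and $\tau$ is proper.

No side of $\tau$ is a portal, since otherwise a token would have started on $\tau$, giving $t=0$. As all loads are positive, no side of $\tau$ is a side of $R$. So $\tau$ has three neighbours in the cotree, two of which are its children. Let $\sigma$ be a child of height $w(\tau)$, and take a portal behind the side that $\tau$ shares with $\sigma$. Its token starts in the subtree of $\sigma$, and hence at distance at most $w(\tau)$ from $\tau$.

Every move takes this token closer to $\tau$. Otherwise, all the portals behind the heavy side that it crosses would be behind a single side of $\tau$, and $\tau$ would not be balanced. Therefore $t\le w(\tau)$.
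\end{proof}

\begin{thm}\label{tripod-thm}
Given an $n$-vertex triangulation $G$ and any rooted spanning tree $T$ of $G$, a partition $\mathcal P$ of $V(G)$ into tripods with $\tw(G/\mathcal P)\le3$ can be computed in $O(n)$ time.
\end{thm}

\begin{proof}
Keep the regions, each represented by its portals, on a stack. While the stack is non-empty, pop a region, search it with $h=1$, process the resulting triangle with all its legs in one part, and push the new regions. By Lemmas~\ref{width} and~\ref{search}, every region has at most three portals and the output is as required.

Each triangle is processed once and each vertex is marked once, so processing takes $O(n)$ time in total. Each triangle is returned by exactly one search, so the searches take $\sum_\tau O(1+w(\tau))$ time, which is $O(n)$ by Lemma~\ref{heights}.
\end{proof}

\section{Variations}\label{variations}

For the other two partitions, we run the same algorithm with $h=2$ and group the legs differently. We will check that no region has more than $k$ portals, where $k=4$ for bipods and $k=5$ for monopods. Lemma~\ref{search} then applies, and the running time is $O(n)$ exactly as above.

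Name the corners of the chosen triangle $\tau=abc$ so that $ab$ has the largest load. In both variations, $L_c$ forms a part by itself if it is non-empty. Let $C$ be the set of colours on $R$ just before $\tau$ is processed, and let $C'\subseteq C$ consist of those on the boundary path of $R$ from $b$ through $c$ to $a$. Since at least a third of the portals are behind $ab$, this path contains at most $\lfloor 2k/3\rfloor=k-2$ portals. Therefore
\[
  |C|\le k\qquad\text{and}\qquad |C'|\le k-1 .
\]
In the tree decomposition, we now represent $\tau$ by a node and a child of that node, with respective bags
\[
  B:=C\cup\{\text{new parts other than }L_c\}
  \qquad\text{and}\qquad
  B':=C'\cup\{\text{all new parts}\}.
\]
The part $L_c$ is introduced at $B'$, and the other new parts are introduced at $B$. We attach the subtree for $R_{ab}$ below $B$, and the subtrees for $R_{bc}$ and $R_{ca}$ below $B'$.

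By Lemma~\ref{legs}, $I_c$ avoids the arc of $ab$, so after $\tau$ is processed, all colours on $R_{ab}$ are in $B$. All colours on $\tau$, $R_{bc}$, and $R_{ca}$ are in $B'$, and $B'\setminus\{L_c\}\subseteq B$. So statements (i) and (ii) in the proof of Lemma~\ref{width} still hold, and we again have a tree decomposition of the quotient.

\subsection{Bipod Partitions}

\begin{thm}\label{bipod-thm}
Given an $n$-vertex triangulation $G$ and any rooted spanning tree $T$ of $G$, a partition $\mathcal P$ of $V(G)$ into bipods with $\tw(G/\mathcal P)\le4$ can be computed in $O(n)$ time.
\end{thm}

\begin{proof}
Let $k=4$, and take $L_a\cup L_b$ and $L_c$ as the new parts, omitting empty ones. The loads of $\tau$ are at most $2$ and sum to at most $4$. They cannot be $2,2,0$, because $\tau$ is proper and a side that is a portal has load $1$. So $\ell(bc),\ell(ca)\le1$. By Lemma~\ref{split}, $R_{ab}$ gets at most $2+2$ portals, and $R_{bc}$ and $R_{ca}$ get at most $1+3$ each. Finally, $|B|\le4+1$ and $|B'|\le3+2$.
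\end{proof}

\subsection{Monopod Partitions}

\begin{thm}\label{monopod-thm}
Given an $n$-vertex triangulation $G$ and any rooted spanning tree $T$ of $G$, a partition $\mathcal P$ of $V(G)$ into monopods with $\tw(G/\mathcal P)\le6$ can be computed in $O(n)$ time.
\end{thm}

\begin{proof}
Let $k=5$, and make each non-empty leg a part. By Lemma~\ref{split}, each new region gets at most $2+3$ portals. Finally, $|B|\le5+2$ and $|B'|\le4+3$.
\end{proof}

\begin{thebibliography}{11}

\bibitem{bfc}
M.~A. Bender and M.~Farach-Colton.
The level ancestor problem simplified.
\emph{Theoret. Comput. Sci.}, 321(1):5--12, 2004.

\bibitem{bgmo}
P.~Bose, K.~Gouin, P.~Morin, and S.~Odak.
A linear-time algorithm for product structure in planar graphs.
arXiv:2202.08870.

\bibitem{bmo}
P.~Bose, P.~Morin, and S.~Odak.
An optimal algorithm for product structure in planar graphs.
In \emph{Proc. SWAT 2022}, volume 227 of \emph{LIPIcs}, pages 19:1--19:14, 2022.

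\bibitem{cnao}
N.~Chiba, T.~Nishizeki, S.~Abe, and T.~Ozawa.
A linear algorithm for embedding planar graphs using PQ-trees.
\emph{J. Comput. System Sci.}, 30(1):54--76, 1985.

\bibitem{labelling}
V.~Dujmovi\'c, L.~Esperet, C.~Gavoille, G.~Joret, P.~Micek, and P.~Morin.
Adjacency labelling for planar graphs (and beyond).
\emph{J. ACM}, 68(6):42:1--42:33, 2021.

\bibitem{nonrep}
V.~Dujmovi\'c, L.~Esperet, G.~Joret, B.~Walczak, and D.~R. Wood.
Planar graphs have bounded nonrepetitive chromatic number.
arXiv:1904.05269.

\bibitem{djmmuw}
V.~Dujmovi\'c, G.~Joret, P.~Micek, P.~Morin, T.~Ueckerdt, and D.~R. Wood.
Planar graphs have bounded queue-number.
\emph{J. ACM}, 67(4):22:1--22:38, 2020.

\bibitem{kant}
G.~Kant.
\emph{Algorithms for Drawing Planar Graphs}.
Ph.D. thesis, Utrecht University, 1993.

\bibitem{morin}
P.~Morin.
A fast algorithm for the product structure of planar graphs.
\emph{Algorithmica}, 83(5):1544--1558, 2021.

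\bibitem{ps}
M.~Pilipczuk and S.~Siebertz.
Polynomial bounds for centered colorings on proper minor-closed graph classes.
\emph{J. Combin. Theory Ser. B}, 151:111--147, 2021.

\bibitem{uwy}
T.~Ueckerdt, D.~R. Wood, and W.~Yi.
An improved planar graph product structure theorem.
\emph{Electron. J. Combin.}, 29(2):P2.51, 2022.

\end{thebibliography}

\end{document}
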